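\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
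\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\buil}{\mathscr{B}}

\begin{document}
\title[Restricting types to fixed-point subgroups]{Restricting types to fixed-point subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite group of automorphisms, of order prime to $p$, of a tame $p$-adic group $G$, and let $H$ be its connected fixed-point group. We give a short proof of the theorems of Latham and Nevins that a $\Gamma$-stable semisimple character of $G$ restricts to a semisimple character of $H$, and that each component of the restriction of an associated type detects an inertial class in the branching from $G$ to $H$. The proof needs no comparison of root systems or of Heisenberg groups. It also exhibits a Weil representation that is missing from their list of components, and an example shows that this factor is necessary.
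\end{abstract}
\maketitle

Types for a reductive $p$-adic group, in the sense of \cite{BK98}, are built from certain characters of pro-$p$ subgroups, called semisimple characters. Stevens obtained those of a classical group by restriction from a general linear group \cite{Ste05}, and Blasco and Blondel passed in the same way from $\mathbf{SO}_8$ to $\mathbf{G}_2$ \cite{BB12}. For tame groups one has instead the uniform construction of Yu, Kim--Yu and Fintzen \cite{Yu01,KY17,Fin21a}, which attaches a semisimple character $(K_+(\Sigma),\theta_\Sigma)$ to each \emph{truncated datum} $\Sigma$.

Latham and Nevins \cite{LN23} showed that this construction is also compatible with taking fixed points. Let $\Gamma$ be a finite group of automorphisms of $\bG$ of order prime to $p$, and put $\bH=\bG^{[\Gamma]}=(\bG^\Gamma)^\circ$. We reprove their two main theorems under their hypotheses, which are recalled in Section~\ref{S:notation}. (All references to \cite{LN23} are to the arXiv version.)

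\begin{maintheorem}[Proposition~\ref{prop:datum} and Theorem~\ref{thm:chars}]\label{A}
A $\Gamma$-stable truncated datum $\Sigma$ for $G$ restricts to an explicit truncated datum $\Sigma^\Gamma$ for $H$. The group $K_+(\Sigma)$ is $\Gamma$-stable, its fixed-point group is $K_+(\Sigma^\Gamma)$, and $\theta_\Sigma$ restricts there to $\theta_{\Sigma^\Gamma}$.
\end{maintheorem}

Adding a depth-zero representation $\sigma$ to $\Sigma$ gives a representation $\lambda=\sigma\otimes\kappa_\Sigma$ of a compact open subgroup $J$ of $G$. Each irreducible component $\xi$ of $\lambda|_{J\cap H}$ turns out to contain an explicit type for $H$, whose inertial class we denote by $\fs_\xi$.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{B}
Let $\pi$ be a smooth representation of $G$ containing $\lambda$, for instance a nonzero one generated by its $\lambda$-isotypic vectors. Then $\pi|_H$ has an irreducible subquotient of inertial support $\fs_\xi$ for every irreducible component $\xi$ of $\lambda|_{J\cap H}$.
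\end{maintheorem}

This is \cite[Theorem 2]{LN23}. In the body of that paper, as Theorem 5.4, it is restated with the components of $\sigma$ in place of those of $\lambda$, on the grounds that $\kappa_\Sigma$ restricts to a multiple of $\kappa_{\Sigma^\Gamma}$. We shall see that the restriction is in fact $\omega\otimes\kappa_{\Sigma^\Gamma}$ for an explicit Weil representation $\omega$, so that the correct index set consists of the components of $\sigma\otimes\omega$. The restatement with $\sigma$ alone is false (Example~\ref{ex}).

The proof of Theorem~\ref{A} in \cite{LN23}, on which the reformulation by Bourgeois and Nevins \cite[\S3]{BN26} also rests, passes through ten lemmas. It computes the roots and coroots of $\bH$ from those of $\bG$, imports results on filtrations from \cite{Por14}, and finds fixed points by successive approximation. We use three lemmas. The main point is that an element $X$ of depth $-r$ is generic exactly when $Y\mapsto Y\cdot X$ lowers depth by $r$ on the complement of its centralizer. This condition mentions no torus, so it passes to fixed points. The filtrations are compared at hyperspecial points, where they are congruence filtrations, and a cocycle argument replaces the approximation. All of this works for any $\Gamma$, whereas \cite{Por14} concerns cyclic groups, and the maximal torus of \cite[Lemma 3.1]{LN23} need not exist (take the Klein four-group in $\mathbf{PGL}_2$). For Theorem~\ref{B}, Clifford theory and one cancellation of characters replace the comparison of the Heisenberg groups of $G$ and $H$.

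The individual tools are borrowed. Making a point hyperspecial by a tame extension is familiar from \cite{RY14,Fin21c}. The depth-shifting property of generic elements goes back to \cite{Adl98,Yu01}, and the tangent space argument in Lemma~\ref{lem:generic} is Richardson's \cite{Ric67}. Versions of Lemma~\ref{lem:product} appear in \cite{Ste01,HM08}, and the Clifford theory is that of \cite[\S7]{Fin21a}. The definition of $\fs_\xi$ by moving the point is due to Latham and Nevins \cite[\S7]{LN21}; the sign produced by such a move is studied in \cite{FKS23,AFMO24}.

Sections~\ref{S:notation} and~\ref{S:data} fix notation and state the published results that we use. We construct $\Sigma^\Gamma$ in Section~\ref{S:stable} and finish the proof of Theorem~\ref{A} in Section~\ref{S:chars}. Section~\ref{S:reps} contains the proof of Theorem~\ref{B} and the example.

\section{Notation}\label{S:notation}

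Let $F$ be a non-archimedean local field with ring of integers $\fo$, maximal ideal $\fp$ and residual characteristic $p$. Its valuation $\val$ is extended to all finite extensions. Let $\psi$ be a character of $F$ trivial on $\fp$ but not on $\fo$. For an $F$-group $\bG$ we write $G=\bG(F)$ and $\fg=\Lie(\bG)(F)$. Representations are smooth and complex.

Throughout, $\bG$ is connected reductive and splits over a tame extension, $\Gamma$ is a finite group of order prime to $p$ acting on $\bG$ by $F$-automorphisms, and $\bH=\bG^{[\Gamma]}$. We assume that $p$ divides the order of neither of the absolute Weyl groups of $\bG$ and $\bH$. All tori of $\bG$ then split over tame extensions \cite[\S2]{Fin21a}.

For $x$ in the extended building $\buil(G)$ we have the Moy--Prasad filtrations $G_{x,t}$, $\fg_{x,t}$ and $\fg^*_{x,t}=\{X\mid X(\fg_{x,(-t)+})\subset\fp\}$. A colon denotes a quotient, as in $G_{x,s:r}=G_{x,s}/G_{x,r}$. We write $G_x$ for the stabilizer of $x$, and $d(x,\cdot)$ for the depth at $x$ of an element of $\fg$ or $\fg^*$. We use three standard facts.

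\begin{enumerate}
\item[(F1)] The filtrations of $\fg$ and $\fg^*$, the positive-depth filtration of $G$, and the Moy--Prasad isomorphisms $G_{x,s+:r+}\cong\fg_{x,s+:r+}$ ($0<s\le r\le 2s$) are the restrictions of those over any tame extension. The isomorphisms are compatible as $x$, $s$ and $r$ vary. At a hyperspecial point with reductive model $\cG$, the filtrations are the congruence filtrations, and the isomorphisms are the functorial ones
\[\ker\bigl(\cG(\fo/\fp^n)\to\cG(\fo/\fp^m)\bigr)\cong\Lie(\cG)\otimes\fp^m/\fp^n\qquad(m\le n\le 2m).\]
See \cite[\S1]{Adl98} and \cite[\S\S1--2]{Yu01}.

\item[(F2)] If $\Gamma$ acts on a reductive group over a field in which $|\Gamma|\ne0$, then the fixed-point group is smooth with reductive identity component. In particular $\bH$ is reductive and $\fh=\fg^\Gamma$. Moreover, $\buil(H)$ is equivariantly identified with $\buil(G)^\Gamma$, compatibly with tame base change \cite[Theorems 1.9 and 2.1]{PY02}.

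\item[(F3)] An element $X\in\fg^*$ has closed $\bG$-orbit if and only if it is fixed by a maximal torus $\bT$. Its centralizer is then the (connected) twisted Levi subgroup with roots $\{\alpha\in\Phi(\bG,\bT)\mid X(h_\alpha)=0\}$, where $h_\alpha=d\alpha^\vee(1)$. See \cite[Lemma 3.4]{Fin21a} and its proof.
\end{enumerate}

The identification in (F2) and the embedding $\buil(G')\to\buil(G)$ for a twisted Levi subgroup $\bG'$ are unique up to central translations, which change no stabilizer or filtration. We treat them as inclusions, choosing the latter to be $\Gamma$-equivariant when $\bG'$ is $\Gamma$-stable.

\section{Data, semisimple characters and types}\label{S:data}

This section recalls the construction of types, and does not involve $\Gamma$.

Let $\bG'$ be a twisted Levi subgroup of $\bG$ and $x\in\buil(G')$. We say that $X\in\fg^*$ is \emph{$(\bG,\bG')$-generic of depth $-r$} if $\bG'$ fixes $X$, if $d(x,X)=-r$, and if $\val X(h_\alpha)=-r$ for all roots $\alpha$ of $\bG$ outside $\bG'$, relative to one (hence any) maximal torus of $\bG'$. Such an $X$ vanishes on root spaces, so the choice of $x\in\buil(G')$ is immaterial. By (F3) it has closed orbit and centralizer $\bG'$, and by \cite[Corollary 3.8]{Fin21a} it is almost strongly stable. The following is therefore equivalent to \cite[Definitions 2.1 and 2.3]{LN23}.

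\begin{definition}\label{def:datum}
A \emph{truncated datum} $\Sigma$ for $G$ consists of
\begin{enumerate}[(i)]
\item twisted Levi subgroups $\bG^0\subsetneq\dots\subsetneq\bG^d\subseteq\bG^{d+1}=\bG$;
\item a point $x\in\buil(G^0)$;
\item real numbers $0<r_0<\dots<r_d$, for which we put $s_i=r_i/2$;
\item $\bG^i$-fixed elements $X^i\in\fg^*$ whose restrictions to $\fg^{i+1}$ are $(\bG^{i+1},\bG^i)$-generic of depth $-r_i$;
\item characters $\phi^i$ of $G^i$ that are given on $G^i_{x,s_i+}$ by $\psi\circ X^i$, via $G^i_{x,s_i+:r_i+}\cong\fg^i_{x,s_i+:r_i+}$.
\end{enumerate}
A \emph{datum} $(\Sigma;\sigma)$ includes in addition an irreducible representation $\sigma$ of $G^0_x/G^0_{x,0+}$ whose restriction to $G^0_{x,0:0+}$ is cuspidal.
\end{definition}

Being $\bG^i$-fixed, $X^i$ is automatically the extension by zero of its restriction to $\fg^i$. Let $\hat\phi^i$ be the character of $G^i_xG_{x,s_i+}$ given by $\phi^i$ on the first factor and by $\psi\circ X^i$ on the second. Put
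\[
K_+(\Sigma)=G^0_{x,0+}G^1_{x,s_0+}\cdots G^{d+1}_{x,s_d+},\qquad
J(\Sigma)=G^0_{x}G^1_{x,s_0}\cdots G^{d+1}_{x,s_d}.
\]
The first group is called $H_+(\Sigma)$ in \cite{LN23}, and it carries the \emph{semisimple character} $\theta_\Sigma=\prod_i\hat\phi^i$. Replacing $G^0_x$ by $G^0_{x,0+}$ in $J(\Sigma)$ gives a normal subgroup $J_+(\Sigma)$ with quotient $G^0_x/G^0_{x,0+}$. We inflate representations of this quotient to $J(\Sigma)$ without comment.

A symplectic $\FF_p$-space $W$, with pairing valued in $\mu_p$, has a Heisenberg group $W^\sharp=W\times\mu_p$. Let $\omega_W$ be the Heisenberg--Weil representation of $\Sp(W)\ltimes W^\sharp$, normalized as in \cite{Ger77}. It has dimension $|W|^{1/2}$ and is irreducible under $W^\sharp$. (If $p=2$ then $\bG$ is a torus and only $W=0$ occurs.) It has the following properties.
\begin{enumerate}
\item[(W1)] If $W=W'\perp W''$, then $\omega_W\cong\omega_{W'}\otimes\omega_{W''}$ on $\Sp(W')\times\Sp(W'')$. The character of $\omega_W$ vanishes nowhere on $\Sp(W)$, as $|\tr\omega_W(g)|^2=|W^g|$. See \cite[Corollary 2.5 and Theorem 4.4]{Ger77}.
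\item[(W2)] Let $W^+\subset W$ be isotropic with stabilizer $P\subset\Sp(W)$, and put $W^0=(W^+)^\perp/W^+$. Then $P\ltimes((W^+)^\perp\times\mu_p)$ acts on the $(W^+\times1)$-fixed vectors of $\omega_W$ by $\sgn\det(\,\cdot\,|_{W^+})\otimes\omega_{W^0}$, where $\sgn$ is the quadratic character of $\FF_p^\times$. This is \cite[Theorem 2.4(b)]{Ger77}, with the misprint corrected as in \cite{Fin21b}.
\end{enumerate}

The spaces attached to $\Sigma$ are $W_i=\fg^{i+1}_{x,s_i:s_i+}/\fg^i_{x,s_i:s_i+}$, with the nondegenerate $G^0_x$-invariant pairing $\psi(X^i([Y,Z]))$. Take a maximal torus $\bT\subset\bG^0$, split by a tame extension $E$, whose apartment contains $x$. Let $\cJ^i$ consist of the $F$-rational elements of
\begin{equation}\label{eq:gens}
\bigl\langle\bT(E)_{r_i},\,U_{\alpha,x,r_i},\,U_{\beta,x,s_i}\bigm|\alpha\in\Phi(\bG^i,\bT),\ \beta\in\Phi(\bG^{i+1},\bT)\setminus\Phi(\bG^i,\bT)\bigr\rangle .
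\end{equation}
Yu defines a canonical surjective homomorphism $\cJ^i\to W_i^\sharp$ \cite[\S11]{Yu01}. It is the restriction of its analogue over $E$, which is given by $X^i$ on $\bT(E)_{r_i}$, is trivial on $U_{\alpha,x,r_i}$, and is $v\mapsto(\bar v,1)$ on $U_{\beta,x,s_i}$. We have $J(\Sigma)=G^0_x\cJ^0\cdots\cJ^d$, and the representation $\kappa_\Sigma$ of this group on $\bigotimes_i\omega_{W_i}$ is described as follows \cite[\S2]{Fin21b}. On the $i$th factor, $G^0_x$ acts by $\phi^i\otimes\omega_{W_i}$, the group $\cJ^i$ acts through $W_i^\sharp$, and $\cJ^j$ acts by $\hat\phi^i$ for $j\ne i$. The restriction of $\kappa_\Sigma$ to $K_+(\Sigma)$ is $\theta_\Sigma$-isotypic.

Finally, we need the theorem of Kim and Yu \cite[Theorem 7.5]{KY17}.
\begin{enumerate}
\item[(KY)] If $(\Sigma;\sigma)$ is a datum and $x$ is in general position in its facet of $\buil(G^0)$, then $(J(\Sigma),\sigma\otimes\kappa_\Sigma)$ is a type for a single inertial class.
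\end{enumerate}
Here general position means avoiding countably many proper affine subspaces of the facet. It ensures that the embeddings of buildings are generic \cite[\S3.6]{KY17}, and that $G^0_x=M^0_xG^0_{x,0}$, where $M^0$ is the Levi subgroup attached to the facet in \cite[\S6.3]{MP96}.

\section{Fixed points of truncated data}\label{S:stable}

We begin with the filtrations.

\begin{lemma}\label{lem:MP}
The group $\bH$ splits over a tame extension. For $x\in\buil(H)$ we have $\fh_{x,t}=(\fg_{x,t})^\Gamma$ for all $t$, and $H_{x,t}=(G_{x,t})^\Gamma$ for $t>0$. The Moy--Prasad isomorphisms of $G$ restrict to those of $H$.
\end{lemma}

\begin{proof}
Let $E$ be a tame extension splitting $\bG$. Call a point of $\buil(\bG,E)$ \emph{good} if the affine roots take values in $\mathbb{Z}_{(p)}$ there. Vertices are good, because $p$ divides no coefficient of a highest root. Hence good points are dense in the facet containing $x$. The group $\Gamma$ acts affinely on this facet, and the barycentre of an orbit of good points is good since $p\nmid|\Gamma|$. Thus $x$ is a limit of $\Gamma$-fixed good points.

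Such a point $y$ is hyperspecial over a tame extension $E'$ of $E$, and $\Gamma$ acts on the corresponding reductive $\fo_{E'}$-model $\cG$. The closed subgroup scheme $\cG^\Gamma$ is smooth, with Lie algebra $\Lie(\cG)^\Gamma$ \cite[Proposition A.8.10]{CGP15}. By (F2), applied to both fibres, its open subgroup $\cH=(\cG^\Gamma)^\circ$ is a reductive model of $\bH$ \cite[Proposition 3.1.3]{Con14}. So $\bH$ splits over an unramified extension of $E'$. The hyperspecial subgroup $\cH(\fo_{E'})$ fixes $y$, and it fixes only one point of the reduced building, so $\cH$ is the model attached to $y$. The congruence subgroups of $\cH$ are the $\Gamma$-fixed points of those of $\cG$. By (F1), the lemma therefore holds at $y$ over $E'$, and hence over $E$.

Now fix $t$. If $\varepsilon>0$ is small and $y$ is then close enough to $x$, the step of index $(x,t+)$ equals the step of index $(y,t+\varepsilon)$ in the filtrations of $\bG(E)$, $\bH(E)$ and their Lie algebras. Every step in the statement has this form. So the lemma holds at $x$ over $E$, and hence over $F$.
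\end{proof}

Averaging over $\Gamma$ thus projects $\fg_{x,t}$ onto $\fh_{x,t}$, and identifies $\fh^*$ with $(\fg^*)^\Gamma$. Consequently, the depth at $x$ of an element of $\fh$ or $\fh^*$ is the same for $H$ as for $G$. This remains true over tame extensions.

\begin{lemma}\label{lem:generic}
Let $X$ be $(\bG,\bG')$-generic of depth $-r$, and suppose that $\Gamma$ fixes $X$ and a point $x\in\buil(G')$. Then $\bH'=\bG'\cap\bH$ equals $(\bG')^{[\Gamma]}$ and is a twisted Levi subgroup of $\bH$. Moreover $x\in\buil(H')$, and $X|_\fh$ is $(\bH,\bH')$-generic of depth $-r$.
\end{lemma}

\begin{proof}
The centralizer $\bG'$ of $X$ is $\Gamma$-stable. So is the decomposition $\fg=\fg'\oplus\fn$, where $\fn$ is the sum of the nontrivial weight spaces of $Z(\bG')^\circ$. Choose a maximal torus of $\bG'$, split by a tame extension $E$, whose apartment contains $x$, and choose Chevalley root vectors $e_\alpha$. Since $X$ vanishes on root spaces, the coadjoint action is given by $e_\alpha\cdot X=\pm X(h_\alpha)e_{-\alpha}^*$, where $e^*_{-\alpha}$ is the coordinate along $e_{-\alpha}$. Hence
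\begin{equation}\label{eq:root}
d(x,e_\alpha\cdot X)=d(x,e_\alpha)+\val X(h_\alpha).
\end{equation}
The filtrations respect the root decomposition, so genericity gives
\begin{equation}\label{eq:shift}
d(x,Y\cdot X)=d(x,Y)-r\qquad\text{for all nonzero }Y\in\fn\otimes E .
\end{equation}

In particular, $\fg\cdot X$ has the same dimension as the closed orbit $O=\bG\cdot X$. So the tangent space to $O$ at any geometric point $Z$ is $\Lie(\bG)\cdot Z$. If $Z\in O^\Gamma$, the tangent space to $O^\Gamma$ at $Z$ lies in $(\Lie(\bG)\cdot Z)^\Gamma$, which equals $\Lie(\bH)\cdot Z$ by averaging. Thus every $\bH$-orbit in $O^\Gamma$ is open, and therefore every one is closed. By (F3), the centralizer $\bH'$ of $X$ in $\bH$ is a twisted Levi subgroup. Being connected, it equals $(\bG')^{[\Gamma]}$, and $x\in\buil(G')^\Gamma=\buil(H')$.

Enlarging $E$, choose an $E$-split maximal torus $\bS$ of $\bH'$ whose apartment contains $x$. Let $a$ be a root of $(\bH,\bS)$ outside $\bH'$. The decomposition $\fh=\fh'\oplus\fn^\Gamma$ is $\bS$-stable, so $e_a\in\fn\otimes E$. Comparing \eqref{eq:shift} for $Y=e_a$ with \eqref{eq:root} for the group $\bH$ gives $\val X(h_a)=-r$.
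\end{proof}

\begin{definition}[{\cite[\S3]{LN23}}]
A truncated datum $\Sigma$ is \emph{$\Gamma$-stable} if $x$ and all the $X^i$ are $\Gamma$-fixed. In this case put $\bH^i=\bG^i\cap\bH$, and divide $\{0,\dots,d\}$ into \emph{blocks}, the maximal intervals on which $\bH^i$ is constant. The tuple $\Sigma^\Gamma$ consists of $x$ and, for each block $I$ with last index $k$, the entry
\[
\Bigl(\bH^k,\ r_k,\ \sum_{j\in I}X^j|_\fh,\ \prod_{j\in I}\phi^j|_{H^k}\Bigr).
\]
\end{definition}

\begin{proposition}\label{prop:datum}
If $\Sigma$ is $\Gamma$-stable, then each $\bG^i$ is $\Gamma$-stable with $(\bG^i)^{[\Gamma]}=\bH^i$, and $\Sigma^\Gamma$ is a truncated datum for $H$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:generic} to $(\bG^{i+1},\bG^i)$ for $i=d,\dots,0$ in turn. This gives the first assertion and conditions (i)--(iii). It also shows that $X^i$ restricts to an $(\bH^{i+1},\bH^i)$-generic element of depth $-r_i$. In a block with last index $k$, each $X^j$ with $j<k$ is $\bH^k$-fixed and has depth greater than $-r_k$. Adding these to $X^k$ changes neither its depth nor the valuations $\val X^k(h_a)=-r_k$, which proves (iv). Condition (v) follows from Lemma~\ref{lem:MP} for the groups $\bG^j$, since $H^k_{x,s_k+}\subset G^j_{x,s_j+}$ for all $j$ in the block.
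\end{proof}

\section{Restricting semisimple characters}\label{S:chars}

\begin{lemma}\label{lem:product}
If $A$ and $B$ are $\Gamma$-stable closed subgroups of $G$ and $A\cap B$ is pro-$p$, then $(AB)^\Gamma=A^\Gamma B^\Gamma$.
\end{lemma}

\begin{proof}
If $ab$ is fixed, then $\gamma\mapsto a^{-1}\gamma(a)=b\gamma(b)^{-1}$ is a cocycle with values in $A\cap B$. By the Schur--Zassenhaus theorem it equals $\gamma\mapsto c^{-1}\gamma(c)$ for some $c\in A\cap B$. Then $ac^{-1}$ and $cb$ are both fixed.
\end{proof}

\begin{theorem}\label{thm:chars}
If $\Sigma$ is $\Gamma$-stable, then so is $K_+(\Sigma)$, and
\[
K_+(\Sigma)^\Gamma=K_+(\Sigma^\Gamma),\qquad
\theta_\Sigma|_{K_+(\Sigma^\Gamma)}=\theta_{\Sigma^\Gamma},\qquad
J(\Sigma)\cap H=J(\Sigma^\Gamma).
\]
\end{theorem}

\begin{proof}
Each factor of $K_+(\Sigma)$ is $\Gamma$-stable and normalizes the later ones. Lemma~\ref{lem:product}, applied one factor at a time, and Lemma~\ref{lem:MP} give
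\[K_+(\Sigma)^\Gamma=H^0_{x,0+}H^1_{x,s_0+}\cdots H^{d+1}_{x,s_d+}.\]
When $\bH^{i+1}=\bH^i$, the factor $H^{i+1}_{x,s_i+}$ lies in its predecessor. So this product is $K_+(\Sigma^\Gamma)$. In the same way $J(\Sigma)^\Gamma=(G^0_x)^\Gamma H^1_{x,s_0}\cdots H^{d+1}_{x,s_d}$. Its intersection with $H$ is $J(\Sigma^\Gamma)$, because $G^0_x\cap H=H^0_x$.

Let $I$ be a block with last index $k$. The character $\prod_{j\in I}\hat\phi^j$ equals $\prod_{j\in I}\phi^j$ on $H^k_x$, and by Lemma~\ref{lem:MP} it is given by $\psi\circ\sum_{j\in I}X^j$ on $H_{x,s_k+}$. This is the definition of the factor of $\theta_{\Sigma^\Gamma}$ indexed by $I$. Now multiply over the blocks.
\end{proof}

\section{Restricting types and representations to $H$}\label{S:reps}

Fix a datum $(\Sigma;\sigma)$ with $\Sigma$ $\Gamma$-stable, and put $\lambda=\sigma\otimes\kappa_\Sigma$. The action of $\Gamma$ on $W_i$ preserves the pairing and commutes with $H^0_x$. So there is an $H^0_x$-stable decomposition $W_i=W_i^\Gamma\perp W_i'$, where $W_i'$ is the kernel of averaging. Define a representation of $H^0_x/H^0_{x,0+}$ by
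\[\omega=\bigotimes_{i=0}^d\omega_{W_i'}.\]

\begin{proposition}\label{prop:kappa}
We have $\kappa_\Sigma|_{J(\Sigma^\Gamma)}\cong\omega\otimes\kappa_{\Sigma^\Gamma}$. The irreducible components of $\lambda|_{J(\Sigma)\cap H}$ are the $\rho\otimes\kappa_{\Sigma^\Gamma}$, where $\rho$ runs over the irreducible components of $\sigma|_{H^0_x}\otimes\omega$.
\end{proposition}

\begin{proof}
Write $\kappa$, $\theta$, $K_+$, $J_+$ for the objects attached to $\Sigma^\Gamma$. By construction, $\kappa|_{J_+}$ is irreducible, $\kappa|_{K_+}$ is $\theta$-isotypic, and $[J_+:K_+]\le(\dim\kappa)^2$. By Frobenius reciprocity, $\Ind_{K_+}^{J_+}\theta$ is then a multiple of $\kappa|_{J_+}$, and hence so is every representation of $J_+$ on which $K_+$ acts by $\theta$. Theorem~\ref{thm:chars} says that $\kappa_\Sigma$ is such a representation. Thus
\[\kappa_\Sigma|_{J(\Sigma^\Gamma)}\cong\mu\otimes\kappa,\qquad\text{where }\mu=\Hom_{J_+}(\kappa,\kappa_\Sigma)\]
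is a representation of $J(\Sigma^\Gamma)/J_+=H^0_x/H^0_{x,0+}$.

To identify $\mu$ it suffices to restrict to $H^0_x$. Lemma~\ref{lem:MP} and averaging give $W_i^\Gamma=\fh^{i+1}_{x,s_i:s_i+}/\fh^i_{x,s_i:s_i+}$. This is zero unless $i$ ends a block. In that case it is the symplectic space of $\Sigma^\Gamma$ for that block, since $\psi\circ X^j$ is trivial on $\fh_{x,r_i}$ for $j<i$. So on $H^0_x$ we have, by (W1),
\[
\mu\otimes\kappa\;\cong\;\bigotimes_i\bigl(\phi^i\otimes\omega_{W_i^\Gamma}\otimes\omega_{W_i'}\bigr)\;\cong\;\omega\otimes\kappa .
\]
The character of $\kappa$ vanishes nowhere on $H^0_x$, again by (W1), so $\mu\cong\omega$. Finally, each $\rho\otimes\kappa$ is irreducible because $\rho$ and $\kappa|_{J_+}$ are.
\end{proof}

A component $\rho$ need not be cuspidal, so we move the point. The next lemma holds for any truncated datum $\Psi$ for $H$. In it, $x$, $\bH^i$, $s_i$, $W_i$ and so on refer to $\Psi$.

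\begin{lemma}\label{lem:move}
Let $u\in\buil(H^0)$ be sufficiently close to $x$. Replacing $x$ by $u$ gives a truncated datum $\Psi_u$ with $J(\Psi_u)\subset J(\Psi)$, and $\kappa_\Psi|_{J(\Psi_u)}$ contains $\epsilon_u\otimes\kappa_{\Psi_u}$. Here $\epsilon_u(g)=\prod_i\sgn\det(g|_{W_i^+})$ for $g\in H^0_u$, and $W_i^+$ is the image of $\fh^{i+1}_{u,s_i+}$ in $W_i$.
\end{lemma}

\begin{proof}
For $u$ near $x$ we have $H^0_u\subset H^0_x$, as the orbit of $x$ is discrete. We also have $H^i_{x,t+}\subset H^i_{u,t+}\subset H^i_{u,t}\subset H^i_{x,t}$ for the finitely many relevant $t$, and likewise for Lie algebras. The group $H^i_{u,s_i+}$ is generated by $H^i_{x,s_i+}$ and by subgroups of relative root groups, and both $\phi^i$ and $\psi\circ X^i$ are trivial on the latter. So $\Psi_u$ is a truncated datum, and $J(\Psi_u)\subset J(\Psi)$.

Use in \eqref{eq:gens} a torus whose apartment contains $x$ and $u$, and write $\cJ^i_u\subset\cJ^i$ for the groups at $u$ and at $x$. Sorting the roots $\beta$ by the sign of $\beta(u-x)$ is Galois-invariant, and gives $W_i=W_i^+\oplus W_i^0\oplus W_i^-$. The pairing matches $\beta$ with $-\beta$. Hence $W_i^+$ is isotropic, the image of $\cJ^i_u$ is $W_i^+\oplus W_i^0=(W_i^+)^\perp$, and $W_i^0$ is the symplectic space of $\Psi_u$. The composite
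\[\cJ^i_u\longrightarrow(W_i^+)^\perp\times\mu_p\longrightarrow(W_i^0)^\sharp\]
is Yu's map at $u$, as one sees on the generators \eqref{eq:gens}.

By (W2), the groups $H^0_u$ and $\cJ^i_u$ therefore act on the $(W_i^+\times1)$-fixed vectors in the $i$th factor of $\kappa_\Psi$ as they do on the $i$th factor of $\kappa_{\Psi_u}$, up to the twist $\sgn\det(\,\cdot\,|_{W_i^+})$. For $j\neq i$, the group $\cJ^j_u$ acts on both by the same character, namely $\phi^i$ if $j<i$ and $\psi\circ X^i$ if $j>i$. Now take the tensor product over $i$.
\end{proof}

Let $\xi=\rho\otimes\kappa_{\Sigma^\Gamma}$ with $\rho$ irreducible. Choose a parabolic subgroup $\mathsf{P}=\mathsf{LU}$ of the finite reductive group $H^0_{x,0:0+}$ that is minimal subject to $\rho^{\mathsf U}\ne0$. Then $\rho^{\mathsf U}$ is a cuspidal representation of $\mathsf L$. The group $\mathsf P$ corresponds to a facet of $\buil(H^0)$ whose closure contains $x$. Take $u$ in this facet, close to $x$ and in general position, so that $H^0_{u,0+}/H^0_{x,0+}=\mathsf U$ and $H^0_{u,0:0+}=\mathsf L$. Let $\zeta$ be an irreducible $H^0_u$-subrepresentation of $\rho^{\mathsf U}$. The sign $\epsilon_u$ is trivial on pro-$p$ subgroups, so twisting by it preserves cuspidality. By (KY),
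\begin{equation}\label{eq:type}
\bigl(J(\Sigma^\Gamma_u),\ \zeta\otimes\epsilon_u\otimes\kappa_{\Sigma^\Gamma_u}\bigr)
\end{equation}
is a type for an inertial class of $H$, which we call $\fs_\xi$.

\begin{theorem}\label{thm:main}
Let $\xi$ be an irreducible component of $\lambda|_{J(\Sigma)\cap H}$. Every irreducible representation of $H$ containing $\xi$ has inertial support $\fs_\xi$. If $\pi$ is a representation of $G$ containing $\lambda$, then some irreducible subquotient of $\pi|_H$ contains $\xi$, and so has inertial support $\fs_\xi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:move}, $\xi$ contains the type \eqref{eq:type}, which proves the first assertion. A copy of $\xi$ in $\pi$ generates a finitely generated representation of $H$. This has an irreducible quotient, in which the image of $\xi$ is nonzero.
\end{proof}

In particular, $\fs_\xi$ is independent of all choices. It is the class of any type contained in $\xi$, which is the property by which it is specified in \cite[\S5]{LN23}.

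If $\omega$ has a nonzero invariant vector, for instance if $\Gamma$ acts trivially on every $W_i$, then each component of $\sigma|_{H^0_x}$ is among the $\rho$ of Proposition~\ref{prop:kappa}. In that case the indexing of \cite[Theorem 5.4]{LN23} is valid. We close by showing that it is not valid in general.

\begin{example}\label{ex}
Let $F=\mathbb{Q}_5$. Let $D$ be the division algebra generated by the unramified quartic extension of $F$ and an element $\Pi$ that acts on it by Frobenius and satisfies $\Pi^4=5$. Take $G=D^\times/F^\times$, and let $\Gamma$ be generated by conjugation by $\Pi^2$, which has order two. If $D'$ is the centralizer of $E=F(\Pi^2)$ in $D$, then $H=D'^\times/F^\times$. Both $G$ and $H$ are compact, and the building is a single point $x$.

Put $d=0$, $\bG^0=\bH$, $r_0=1/2$ and $X^0=\mathrm{Trd}_{D/F}(\Pi^{-2}\,\cdot\,)$. This element is generic, since $X^0(h_\alpha)=\pm2/\sqrt5$ for the roots outside $\bH$. Choose a character $\chi$ of $E^\times/F^\times$ with $\chi(1+z)=\psi(\tr_{E/F}(\Pi^{-2}z))$ for $z\in\fp_E$, and put $\phi=\chi\circ\mathrm{Nrd}_{D'/E}$. These form a $\Gamma$-stable truncated datum $\Sigma$, with $J=J(\Sigma)=HG_{x,0+}$ and $\kappa_{\Sigma^\Gamma}=\phi$. Take $\sigma=1$ and $\pi=\Ind_J^G\kappa_\Sigma$, the associated supercuspidal representation. Since $H$ is compact, \cite[Theorem 5.4]{LN23} asserts that $\phi$ occurs in $\pi|_H$. We show that it does not.

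We have $\pi=\bigoplus_t t\kappa_\Sigma$, where $t$ runs over Teichm\"uller representatives of $\FF_{625}^\times/\FF_{25}^\times$. Put $v=t^{24}$, so that $v^{25}=v^{-1}$. For $b\in\FF_{25}$, the element $1+b\Pi^2$ of $H$ acts on $t\kappa_\Sigma$ by the scalar
\[\psi\bigl(\tr_{\FF_{625}/\FF_5}(bv)\bigr)=\psi\bigl(\tr_{\FF_{25}/\FF_5}(b(v+v^{-1}))\bigr).\]
This agrees with $\phi$ for all $b$ only if $v+v^{-1}=2$, that is, only if $t\in\FF_{25}^\times$. So any copy of $\phi$ lies in $\kappa_\Sigma|_H=\phi\otimes\omega$.

Here $W_0=W_0'\cong\{a\Pi\mid a\in\FF_{625},\ a^{25}=-a\}$ is a plane over $\FF_5$. An element $t\in\FF_{25}^\times$ acts on it by $a\mapsto t^{-4}a$, and $\Pi$ acts by $a\mapsto a^5$, with square $-1$. The image of $H$ in $\mathrm{SL}_2(\FF_5)$ is therefore a group $Q$ of order $12$ containing $-1$, and $Q/\{\pm1\}$ is a copy of $S_3$ in $\mathrm{PSL}_2(\FF_5)\cong A_5$. The Weil representation of $\mathrm{SL}_2(\FF_5)$ is the sum of a two-dimensional representation on which $-1$ acts by $-1$ and an irreducible three-dimensional representation of $A_5$. The character of the latter takes the values $3,0,0,-1,-1,-1$ on $S_3$, and these sum to zero. So $\omega$ has no nonzero $H$-invariant vector, and $\phi$ does not occur in $\pi|_H$.
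\end{example}

\end{document}
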